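# The third level of the Clifford hierarchy is semi-Clifford in every odd prime dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every third-level gate on any number of qudits of odd prime dimension is semi-Clifford. This was known for at most three qudits, and it is false for qubits. We classify third-level gates by symmetric trilinear forms and count them. The level is optimal: we give a two-qudit fourth-level gate that is not semi-Clifford. Together with earlier work, this determines all triples (dimension, number of qudits, level) for which every gate is semi-Clifford. Finally, we disprove the generalized semi-Clifford conjecture in every odd prime dimension, at the lowest possible level, five.

## 1. Introduction

Let $d\ge2$ and $\omega=e^{2\pi i/d}$. On the Hilbert space $\mathcal H$ with basis $|x\rangle$, $x\in\mathbb Z_d^n$, put $X^s|x\rangle=|x+s\rangle$ and $Z^t|x\rangle=\omega^{t\cdot x}|x\rangle$. The Pauli group $\mathcal P$ consists of the operators $\lambda Z^tX^s$ with $|\lambda|=1$. Such an operator has *label* $(s,t)\in V=\mathbb Z_d^{2n}$. The Clifford hierarchy [12] is the sequence $\mathcal C_k=\mathcal C_k(d,n)$ defined by
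$$\mathcal C_1=\mathcal P,\qquad \mathcal C_{k+1}=\{U\text{ unitary}:U\mathcal PU^*\subseteq\mathcal C_k\}.$$
The levels are nested, $\mathcal C_2$ is the Clifford group, and $\mathcal C_2\mathcal C_k\mathcal C_2=\mathcal C_k$ for $k\ge2$.

The group $V$ carries the symplectic form $[(s,t),(s',t')]=t\cdot s'-s\cdot t'$. A subgroup $\Lambda$ is *Lagrangian* if $\Lambda=\Lambda^\perp$. Equivalently, it is maximal isotropic, or isotropic of order $d^n$. Let $\mathcal P_\Lambda$ be the group of Paulis with label in $\Lambda$, and let $\mathcal A_\Lambda$ be its linear span. Following [18, 16], a unitary $U$ is

- *semi-Clifford* if $U=CDC'$ with $C,C'$ Clifford and $D$ diagonal;
- *Lagrangian semi-Clifford* if $U\mathcal P_\Lambda U^*=\mathcal P_{\Lambda'}$ for some Lagrangians $\Lambda,\Lambda'$;
- *generalized semi-Clifford* if $U\mathcal A_\Lambda U^*=\mathcal A_{\Lambda'}$ for some Lagrangians $\Lambda,\Lambda'$.

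Each property implies the next. Zeng, Chen and Chuang [18] conjectured, for qubits, that all third-level gates are semi-Clifford and that all gates in the hierarchy are generalized semi-Clifford.

### Best previous results

*Odd prime dimension.* Third-level gates were shown to be semi-Clifford for one qudit and for two qutrits by de Silva [8], for two qudits by Chen and de Silva [6], and for three qudits by Aftab [2]. On one qudit, all levels are semi-Clifford (de Silva and Lautsch [9]).

*Qubits.* All of $\mathcal C_k(2,n)$ is semi-Clifford if and only if
$$k\le2,\quad\text{or}\quad n\le2,\quad\text{or}\quad k=3\text{ and }n\le6.\tag{1}$$
Wang and Zhang [17] completed this result. It includes results of [18] and the seven-qubit counterexample of Gottesman and Mochon reported in [4].

*Composite dimension.* For one qudit, Qi and Sarkar [16] proved that all levels are semi-Clifford when $d$ is square-free. For every other $d$ they found a gate in $\mathcal C_3(d,1)$ that is not semi-Clifford. They also proved that all gates in $\mathcal C_3(d,1)$ are generalized semi-Clifford.

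*Continuous variables.* Admiral and Crann [1] proved that third-level gates on any number of modes are semi-Clifford.

*The generalized conjecture.* It holds for $k\le4$ in every prime dimension (Marcus, Subramanian and Dall'Agnol [15]; for qubits also [17]). For qubits it fails at level five (de Silva and Lautsch [10]).

### New results

**Theorem A.** *Let $d$ be odd and $n\ge1$. Every gate in $\mathcal C_3(d,n)$ is Lagrangian semi-Clifford. If $d$ is an odd prime, every gate in $\mathcal C_3(d,n)$ is semi-Clifford.*

Call a symmetric trilinear form $\theta$ on $V$ *admissible* if its radical $\operatorname{rad}\theta=\{x:\theta(x,\cdot,\cdot)=0\}$ contains a Lagrangian.

**Theorem B.** *Let $d=p$ be an odd prime. The cosets $U\mathcal C_2$ in $\mathcal C_3$ correspond bijectively to the admissible forms on $V$. The double cosets $\mathcal C_2U\mathcal C_2$ correspond bijectively to the $\mathrm{GL}_n(\mathbb F_p)$-orbits of symmetric trilinear forms on $\mathbb F_p^n$. Moreover,*
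$$|\mathcal C_3/\mathcal C_2|=\sum_{r=0}^n\left(\prod_{i=0}^{r-1}\frac{p^{2n-2i}-1}{p^{i+1}-1}\right)\sum_{j=0}^r(-1)^j\binom rj_{\!p}\,p^{\binom j2+\binom{r-j+2}{3}},$$
*where $\binom rj_p$ is the Gaussian binomial coefficient.*

**Theorem C.** *Let $d\ge2$, $n\ge1$ and $k\ge3$. Every gate in $\mathcal C_k(d,n)$ is semi-Clifford if and only if $d$ is square-free and at least one of the following holds:*

1. $n=1$;
2. $d=n=2$;
3. $k=3$ *and* $n\le6$;
4. $k=3$ *and $d$ is odd.*

*In particular, for an odd prime the condition is that $n=1$ or $k=3$.*

**Theorem D.** *For every odd prime $p$ and every $n\ge55$, some gate in $\mathcal C_5(p,n)$ is not generalized semi-Clifford.*

Theorem C answers the question, stated in [16], of determining all semi-Clifford triples $(d,n,k)$. Its new ingredients are Theorem A and a two-qudit counterexample (Proposition 4). It also uses the results of [9, 16, 17] quoted above. The proofs of Theorems A, B and D use only classical facts. The level in Theorem D is optimal by [15]. We do not claim that 55 is optimal.

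The main idea for Theorem A is that the conjugated Pauli group acts simply transitively on phase space, because non-scalar Paulis are traceless.

## 2. The third level

In this section $d$ is odd. Put $w(s,t)=\omega^{-s\cdot t/2}Z^tX^s$, where $1/2$ is taken in $\mathbb Z_d$. The operators $w(a)$ form a basis of $\operatorname{End}\mathcal H$, and
$$w(a)w(b)=\omega^{[a,b]/2}w(a+b),\qquad \operatorname{Tr}w(a)=0\quad(a\ne0).\tag{2}$$

The first lemma is standard. It combines the covariance of the discrete Wigner function [13] with a form of Howe's trace formula [14].

**Lemma 1.** *There is a homomorphism $C\mapsto\varphi_C$ from $\mathcal C_2$ to the group of affine symplectic maps of $V$ such that:*

1. *its kernel consists of the scalars;*
2. *the linear part of $\varphi_C$ is the action of $C$ on labels;*
3. *$\varphi_{w(q)}$ is translation by $q$;*
4. *$\varphi_C$ has exactly $|\operatorname{Tr}C|^2$ fixed points.*

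*Proof.* Write $Cw(a)C^*=\chi(a)w(Sa)$. By (2), $S$ is an automorphism of $V$ and
$$\chi(a)\chi(b)\,\omega^{[Sa,Sb]/2}=\chi(a+b)\,\omega^{[a,b]/2}.$$
Interchanging $a,b$ and dividing shows that $S$ is symplectic. Hence $\chi$ is a character, so $\chi(a)=\omega^{[q,Sa]}$ for a unique $q\in V$. Set $\varphi_C(v)=q+Sv$. Statements 2 and 3 are immediate.

The operators $O_v=\sum_a\omega^{[v,a]}w(a)$ form a basis of $\operatorname{End}\mathcal H$, by Fourier inversion. They satisfy
$$CO_vC^*=\sum_a\omega^{[Sv+q,\,Sa]}w(Sa)=O_{\varphi_C(v)}.$$
So $\varphi$ is a homomorphism, and its kernel consists of the scalars. The linear map $T\mapsto CTC^*$ has trace $|\operatorname{Tr}C|^2$. Computing this trace in the basis $(O_v)$ gives statement 4. ∎

For $U\in\mathcal C_3$, define $G_U=\varphi(U\mathcal PU^*)$.

**Lemma 2.** *The group $G_U$ is abelian and acts simply transitively on $V$.*

*Proof.* By Lemma 1, $G_U$ is isomorphic to $\mathcal P$ modulo scalars, which is $V$. For $a\neq0$ we have $\operatorname{Tr}(Uw(a)U^*)=0$, so the corresponding element of $G_U$ has no fixed point. The action is therefore free, and $|G_U|=|V|$. ∎

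Let $g_x\in G_U$ be the element with $g_x(0)=x$. Write
$$g_x(y)=x+y+L_xy,\qquad \theta_U(x,y,z)=[L_xy,z],$$
where $L_x\in\operatorname{End}V$. This description of abelian regular affine groups appears in Caranti, Dalla Volta and Sala [5]. The next lemma is a finite analogue of a theorem of Baues and Cortés [3] on real symplectic spaces.

**Lemma 3.** *The form $\theta_U$ is symmetric, trilinear and admissible. Every vector $L_xy$ lies in its radical.*

*Proof.* Since $G_U$ is abelian, $g_x(y)=g_xg_y(0)=g_y(x)$. Thus $L_xy=L_yx$, so $x\mapsto L_x$ is additive.

The maps $1\pm L_x$ are the linear parts of $g_{\pm x}$, so both are symplectic:
$$\pm\big([L_xy,z]+[y,L_xz]\big)+[L_xy,L_xz]=0.$$
Since 2 is invertible,
$$[L_xy,z]=-[y,L_xz],\qquad [L_xy,L_xz]=0.\tag{3}$$
The first identity makes $\theta_U$ symmetric in $y,z$. It is already symmetric in $x,y$, so it is fully symmetric. The two identities together give $L_x^2=0$. The maps $L_x$ commute because $G_U$ is abelian, so
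$$2L_xL_u=L_{x+u}^2-L_x^2-L_u^2=0.$$
Consequently $[L_xy,L_uz]=-[y,L_xL_uz]=0$ for all $x,y,u,z$.

Thus the subgroup $I$ generated by the vectors $L_xy$ is isotropic. By symmetry of $\theta_U$, we have $\operatorname{rad}\theta_U=I^\perp$. Any maximal isotropic subgroup containing $I$ is a Lagrangian contained in $I^\perp$. ∎

**Proof of the first statement of Theorem A.** Choose a Lagrangian $\Lambda'\subseteq\operatorname{rad}\theta_U$. For $x\in\Lambda'$ we have $L_x=0$, so $g_x=\varphi_{w(x)}$. By Lemma 1, $w(x)\in U\mathcal PU^*$. Hence $U^*\mathcal P_{\Lambda'}U$ is an abelian subgroup of $\mathcal P$ that contains the scalars and has order $d^n$ modulo them. It therefore equals $\mathcal P_\Lambda$ for a Lagrangian $\Lambda$. ∎

The second statement follows from the explicit normal form (5) below.

## 3. Normal form and counting

Let $d=p$ be an odd prime. Recall that Clifford gates induce all of $\mathrm{Sp}(V)$, and that $\mathrm{Sp}(V)$ is transitive on Lagrangians. We prove Theorem B in five steps.

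**Step 1: $\theta_U$ determines the coset $U\mathcal C_2$.** The form $\theta_U$ and the group $G_U$ determine each other. So do $G_U$ and $\varphi^{-1}(G_U)=U\mathcal PU^*$. Finally, $U\mathcal PU^*=U'\mathcal PU'^*$ if and only if $U^*U'\in\mathcal C_2$. Hence $U\mathcal C_2\mapsto\theta_U$ is well defined and injective.

**Step 2: equivariance.** Suppose $\varphi_C$ has linear part $S$. We claim that
$$\theta_{CU}(Sx,Sy,Sz)=\theta_U(x,y,z).\tag{4}$$
We have $G_{CU}=\varphi_CG_U\varphi_C^{-1}$. Conjugating $g_x$ by translation by $q$ gives the map $y\mapsto x-L_xq+y+L_xy$. This is $g_{x-L_xq}$, because $L_xq\in\operatorname{rad}\theta_U$. So translations normalize $G_U$, and $G_{CU}=SG_US^{-1}$. Since $Sg_xS^{-1}(y)=Sx+y+SL_xS^{-1}y$, formula (4) follows.

**Step 3: diagonal gates.** We use the third-level diagonal gates of Cui, Gottesman and Krishna [7]. Write $\mathrm e(\xi)=e^{2\pi i\xi}$ and $\Delta_sf(x)=f(x+s)-f(x)$. Let $\mathcal D$ be the group of gates $D_f=\operatorname{diag}\mathrm e(f(x))$, where $f:\mathbb F_p^n\to\mathbb R/\mathbb Z$ has all fourth differences zero.

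The third differences of such an $f$ are constant. They are additive in each increment, because $\Delta_{s+s'}=\Delta_s+\Delta_{s'}+\Delta_s\Delta_{s'}$. Hence
$$\mathrm e(\Delta_s\Delta_{s'}\Delta_{s''}f)=\omega^{\tau_f(s,s',s'')}$$
for a symmetric trilinear form $\tau_f$ on $\mathbb F_p^n$.

For any function $f$, the gate $D_f$ commutes with $Z^t$ and satisfies $D_fX^sD_f^*=X^sD_{\Delta_sf}$. Take $D_f\in\mathcal D$ and apply this identity twice. It shows that $D_fw(s,t)D_f^*$ is Clifford and acts on labels by
$$(s',t')\mapsto\big(s',\,t'+\tau_f(s,s',\cdot)\big).$$
This Clifford conjugates $Z^{t'}$ to $\omega^{-s\cdot t'}Z^{t'}$, so its translation part has first component $s$. Therefore $\mathcal D\subseteq\mathcal C_3$ and
$$\theta_{D_f}\big((s,t),(s',t'),(s'',t'')\big)=\tau_f(s,s',s'').$$

For $i\le j\le l$, let $T_{ijl}=\operatorname{diag}\omega^{x_ix_jx_l}$, with one exception. For $p=3$, let $T_{iii}=\operatorname{diag}\mathrm e(x_i^3/9)$, which is well defined because $(x+3)^3\equiv x^3\pmod 9$.

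These gates lie in $\mathcal D$. The form $\tau$ of $T_{ijl}$ is nonzero on the basis triple $(e_i,e_j,e_l)$: its value is 1, 2 or 6, and it is 2 in the exceptional case. It vanishes on all basis triples that are not permutations of this one. So these forms are a basis of the space of symmetric trilinear forms on $\mathbb F_p^n$.

**Step 4: surjectivity and normal form.** By Step 3, products of the $T_{ijl}$ realize every symmetric trilinear form on $V$ whose radical contains $0\oplus\mathbb F_p^n$. By (4) and transitivity on Lagrangians, every admissible form is $\theta_{CD}$ for such a product $D$ and a Clifford $C$. This proves the first bijection.

By Step 1, every $U\in\mathcal C_3$ can therefore be written as
$$U=C\prod_{i\le j\le l}T_{ijl}^{\,c_{ijl}}\;C',\qquad C,C'\in\mathcal C_2,\quad 0\le c_{ijl}<p.\tag{5}$$
This completes the proof of Theorem A. It also shows that $\mathcal C_3(p,n)$ is closed under inverses.

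**Step 5: orbits and counting.** By (4), double cosets correspond to $\mathrm{Sp}(V)$-orbits of admissible forms. Each orbit contains the pullback of a form $\tau$ on $\mathbb F_p^n$ along $(s,t)\mapsto s$.

Forms that are $\mathrm{GL}_n$-equivalent give the same orbit, because $(s,t)\mapsto(hs,h^{-T}t)$ is symplectic. Conversely, if $\tau$ and $\tau'$ give the same orbit, they induce isomorphic forms on the quotients by their radicals. They are then $\mathrm{GL}_n$-equivalent. This proves the second bijection.

An admissible form $\theta$ amounts to an isotropic subspace $I=(\operatorname{rad}\theta)^\perp$, of some dimension $r\le n$, together with a form with zero radical on $V/I^\perp\cong\mathbb F_p^r$. The product in Theorem B is the number of isotropic $r$-dimensional subspaces. There are $p^{\binom{r-j+2}3}$ forms on $\mathbb F_p^r$ whose radical contains a given $j$-dimensional subspace. The Möbius function of the subspace lattice is $(-1)^jp^{\binom j2}$. So the inner sum in Theorem B counts the forms with zero radical. ∎

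For example, $|\mathcal C_3/\mathcal C_2|$ equals $p^2$ for $n=1$, and $p^4+p^2(p+1)(p^4-1)$ for $n=2$.

## 4. A two-qudit counterexample at level four

**Proposition 4.** *Let $p$ be an odd prime and $n\ge2$. Put $Q|x\rangle=|x+x_1^2e_2\rangle$ and $T=T_{222}$. Then $U=TQ$ lies in $\mathcal C_4(p,n)$ and is not semi-Clifford.*

For $n=2$ and $p\ge5$, this gate is $|x,y\rangle\mapsto\omega^{(y+x^2)^3}|x,y+x^2\rangle$.

*Proof.* We have $QX^sZ^tQ^*=R_sE_t$, where
$$R_s|x\rangle=|x+s+(2s_1x_1+s_1^2)e_2\rangle,\qquad E_t=\operatorname{diag}\omega^{t\cdot x-t_2x_1^2}\in\mathcal D.$$
The gate $R_s$ is an affine permutation, so it is Clifford and normalizes $\mathcal D$. Thus
$$UX^sZ^tU^*=R_s\cdot(R_s^*TR_s)\,T^*E_t\in\mathcal C_2\mathcal D\subseteq\mathcal C_3.\tag{6}$$
Hence $U\in\mathcal C_4$.

Suppose that the gate (6) is a Pauli. Its underlying permutation must be a translation, so $s_1=0$ and $R_s=X^s$. Write $T=D_f$. The diagonal factor $D_{\Delta_sf}E_t$ must then be a Pauli, so the second differences of its phase are trivial.

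The second difference along $e_1,e_1$ is $\omega^{-2t_2}$. Along $e_2,e_2$ it is $\omega^{cs_2}$, where $c=\tau_f(e_2,e_2,e_2)\ne0$. So $(s,t)$ lies in
$$K=\{s_1=s_2=t_2=0\}.$$
If $U$ were semi-Clifford, $K$ would contain a Lagrangian, and $K^\perp$ would be isotropic. But $K^\perp$ contains the whole symplectic plane of the second qudit. ∎

## 5. Proof of Theorem C

For $d=2$ the theorem is (1). For odd primes it follows from Theorem A, Proposition 4, and the one-qudit theorem of [9].

**Higher prime powers.** Let $d=p^m$ with $m\ge2$ and $p$ any prime. By [16], some $U\in\mathcal C_3(d,1)$ is not semi-Clifford. We show that $U\otimes I\in\mathcal C_3(d,n)$ is not semi-Clifford either.

Suppose it is. Then it conjugates $\mathcal P_\Lambda$ into $\mathcal P$, where $\Lambda$ is the image of $0\oplus\mathbb Z_d^n$ under a symplectic automorphism. Modulo $p$, this $\Lambda$ is an $n$-dimensional isotropic subspace of $\mathbb F_p^{2n}$. It therefore cannot lie in the phase space of the last $n-1$ qudits.

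Hence $U$ conjugates some one-qudit Pauli whose label has order $d$ to a Pauli. The label of the latter also has order $d$. The Fourier and phase gates induce generators of $\mathrm{SL}_2(\mathbb Z_d)$, which is transitive on labels of order $d$. After multiplying $U$ by Cliffords, we may thus assume $UZU^*=\lambda Z$. Here $\lambda^d=1$, so multiplying by a power of $X$ makes $\lambda=1$. Then $U$ is diagonal, a contradiction.

**Coprime factors.** Let $d=d_1d_2$ with $\gcd(d_1,d_2)=1$. The Chinese remainder theorem gives $\mathcal H=\mathcal H_1\otimes\mathcal H_2$ and $V=V_1\oplus V_2$. We claim that
$$\mathcal C_k(d,n)=\{U_1\otimes U_2:U_i\in\mathcal C_k(d_i,n)\}.\tag{7}$$
The case $n=1$ is in [16]. We use induction on $k$. The case $k=1$ and the inclusion $\supseteq$ are clear.

Let $U\in\mathcal C_k(d,n)$, and let $P_a$ be a Pauli with label $a$. By induction, $UP_aU^*=\rho_1(a)\otimes\rho_2(a)$ with $\rho_i(a)\in\mathcal C_{k-1}(d_i,n)$. Each $\rho_i$ is a projective representation of $V$. Each is irreducible, since their tensor product is.

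The group commutator of $\rho_1(a)$ and $\rho_1(b)$ is a scalar $\gamma(a,b)$, multiplicative in each variable. Taking determinants gives $\gamma(a,b)^{d_1^n}=1$. If $a\in V_2$, then also $\gamma(a,b)^{d_2}=1$, so $\gamma(a,b)=1$. By Schur's lemma, $\rho_1$ is scalar on $V_2$. Likewise $\rho_2$ is scalar on $V_1$.

Conjugation by $U$ therefore preserves both $\operatorname{End}\mathcal H_1\otimes I$ and $I\otimes\operatorname{End}\mathcal H_2$. So $U=U_1\otimes U_2$, and $U_i$ conjugates Paulis into $\mathcal C_{k-1}(d_i,n)$. This proves (7).

A tensor product of unitaries is diagonal only if both factors are. By (7) for $k=2$, the gate $U_1\otimes U_2$ is thus semi-Clifford if and only if both factors are. So all of $\mathcal C_k(d,n)$ is semi-Clifford exactly when this holds for every prime-power factor of $d$. Combining the conditions for these factors gives Theorem C. ∎

## 6. Proof of Theorem D

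Let $p$ be an odd prime. Take $m$ control qudits, with basis $|z\rangle$ for $z\in\mathbb F_p^m$, and $r$ target qudits, with phase space $W=\mathbb F_p^{2r}$. We use the Weil representation [11]. This is a unitary representation $\mu$ of $\mathrm{Sp}(W)$ on the target space satisfying $\mu(g)w(v)\mu(g)^*=w(gv)$.

For a family $F(z)$ of target unitaries, write
$$\langle F(z)\rangle=\sum_z|z\rangle\langle z|\otimes F(z).$$
This gate commutes with the control operators $Z^t$. For a control shift $X^a$,
$$\langle F(z)\rangle X^a\langle F(z)\rangle^*=X^a\langle F(z+a)F(z)^*\rangle.\tag{8}$$

Our example is a product of two controlled Clifford gates, a choice motivated by the qubit counterexample [10]. We first reduce both required properties to linear algebra.

### 6.1 An obstruction

**Lemma 5.** *Let $g:\mathbb F_p^m\to\mathrm{Sp}(W)$ satisfy $g(0)=1$. If $U=\langle\mu(g(z))\rangle$ is generalized semi-Clifford, then the maps $g(z)$ preserve a common Lagrangian of $W$.*

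*Proof.* For a Lagrangian $\Lambda$ of the total phase space, put
$$\Lambda_0=\{v\in W:((0,t),v)\in\Lambda\text{ for some }t\}.$$
This subspace is isotropic. Let $Y=\{((0,t),0):t\in\mathbb F_p^m\}$. Then $\Lambda_0\cong(\Lambda\cap Y^\perp)/(\Lambda\cap Y)$. The space $\Lambda\cap Y^\perp=(\Lambda+Y)^\perp$ has dimension $r+\dim(\Lambda\cap Y)$. So $\dim\Lambda_0=r$, and $\Lambda_0$ is Lagrangian.

The $(z,z)$ block of $w(s,t)\otimes w(v)$ is zero if $s\ne0$, and is $\omega^{t\cdot z}w(v)$ if $s=0$. Hence, for every $z$, the $(z,z)$ blocks of the elements of $\mathcal A_\Lambda$ form exactly $\mathcal A_{\Lambda_0}$.

Taking these blocks in $U\mathcal A_\Lambda U^*=\mathcal A_{\Lambda'}$ gives $g(z)\Lambda_0=\Lambda'_0$ for all $z$. Setting $z=0$ gives $\Lambda'_0=\Lambda_0$. ∎

### 6.2 A criterion for level five

A *shear family* is a linear map $z\mapsto M_z$ from $\mathbb F_p^m$ to $\operatorname{End}W$ such that
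$$[M_zv,v']=-[v,M_zv'],\qquad M_zM_{z'}=0$$
for all arguments. For a shear family, $z\mapsto1+M_z$ is a homomorphism into $\mathrm{Sp}(W)$.

**Lemma 6.** *Let $M$ and $N$ be shear families such that, for all $z,a,b,e\in\mathbb F_p^m$,*
$$M_zN_bM_aN_bM_z=0,\tag{R1}$$
$$N_bM_aN_bM_eN_b=0.\tag{R2}$$
*Put $A=\langle\mu(1+M_z)\rangle$ and $B=\langle\mu(1+N_z)\rangle$. Then $AB\in\mathcal C_5$.*

*Proof.* **Types.** Let $K:\mathbb F_p^m\to W$ be linear and let $g\in\mathrm{Sp}(W)$. Say that a gate has *type* $(K,g)$ if it can be written as
$$P\,\langle\omega^{h(z)}w(Kz)\mu(g)\rangle,$$
where $P$ is a Pauli on the whole system and $h$ is a polynomial of degree at most 2.

By (2) and (8), each of $\langle\omega^{h(z)}\rangle$, $\langle w(Kz)\rangle$ and $\langle\mu(g)\rangle$ is Clifford. So every gate that has a type is Clifford. By (2), these gates form a group, and types multiply by the rule $(K,g)(K',g')=(K+gK',gg')$. In particular, conjugating a gate of type $(K',g')$ by one of type $(K,g)$ gives a gate of type
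$$\big(gK'+(1-gg'g^{-1})K,\ gg'g^{-1}\big).\tag{9}$$

By (8), $BX^bB^*$ has type $(0,1+N_b)$ for a control shift $X^b$. For a target Pauli $w(v)$, the gate $Bw(v)B^*=\langle w(v+N_zv)\rangle$ has type $(z\mapsto N_zv,\,1)$. Thus every element of $B\mathcal PB^*$ has a type of the form $(z\mapsto N_zv,\ 1+N_b)$.

The same calculation applies to $A$ and to $A^*=\langle\mu(1-M_z)\rangle$. So every element of $A\mathcal PA^*$ or $A^*\mathcal PA$ has a type of the form $(z\mapsto M_zv,\ 1+M_a)$.

**Reduction.** Take arbitrary Paulis $P_1,P_2,P_3$. Put $U_0=AB$ and $U_i=U_{i-1}P_iU_{i-1}^*$. We must show that $U_3$ is Clifford. We have $U_i=Ac_iA^*$, where
$$c_1=BP_1B^*,\qquad c_2=c_1(A^*P_2A)c_1^*,\qquad c_3=c_2(A^*P_3A)c_2^*.$$
Let $c_1$ have type $(K_1,g)$, with $g=1+N_b$. Let $A^*P_2A$ have type $(z\mapsto M_zv,\,1+M_a)$, and let $A^*P_3A$ have type $(z\mapsto M_zv',\,1+M_e)$.

**Identities.** Put $H=gM_ag^{-1}$. Then $H^2=0$ and $HgM_z=0$. Since $g^{-1}=1-N_b$,
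$$M_zHM_{z'}=-M_zN_bM_aN_bM_{z'},\qquad HM_eH=-g\,M_aN_bM_eN_bM_a\,g^{-1}.\tag{10}$$
So (R1) and its polarization in $z$ give
$$M_zHM_z=0,\qquad M_zHM_e=-M_eHM_z,\qquad HM_eH=0.\tag{11}$$

**The types of $c_2$ and $c_3$.** By (9), $c_2$ has type $(K_2,1+H)$, where
$$K_2z=gM_zv-HK_1z.$$
Note that $HK_2=0$. By (9) again, $c_3$ has type $(K_3,1+H')$, where
$$H'=(1+H)M_e(1-H)=M_e+HM_e-M_eH,$$
$$K_3z=(1+H)(M_zv'-M_eK_2z).$$
From (11) we get
$$M_zH'=M_zHM_e=-M_eHM_z=H'M_z.$$
From (10), (11) and (R2) we get
$$\begin{aligned}M_zK_3z&=M_zHM_zv'-M_zHM_e\,gM_zv+M_zHM_eHK_1z\\&=M_zN_bM_aN_bM_eN_bM_zv=0.\end{aligned}$$

**Conclusion.** For every $z$, the map $1+M_z$ thus commutes with $1+H'$ and fixes $K_3z$. Write $c_3=Pc$, with $P$ a Pauli and $c=\langle\omega^{h(z)}w(K_3z)\mu(1+H')\rangle$. Then $A$ commutes with $c$, block by block. Therefore $U_3=(APA^*)\,c$ is a product of two Cliffords. ∎

### 6.3 An irreducible solution

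It remains to find shear families that satisfy (R1) and (R2) and have no common invariant Lagrangian.

Let $E_i=\mathbb F_p^i$ with the dot product, and let $\times$ be the cross product on $E_3$. Put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Omega=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix}.$$
Let $R=R_1\oplus R_2\oplus R_3$, where
$$R_1=E_2\otimes E_4,\qquad R_2=E_2\otimes E_3\otimes E_4,\qquad R_3=E_3\otimes E_4.$$
The tensor bases identify $R$ with $\mathbb F_p^{44}$.

The control variable is $z=(u,\kappa,y)$, where $u\in E_2$, $y\in E_3$, and $\kappa$ is a skew-symmetric $4\times4$ matrix. Thus $m=2+6+3=11$ and $r=44$. Define $\alpha_z,\beta_z\in\operatorname{End}R$ by the following table, in which $f\in E_2$, $e\in E_3$ and $q\in E_4$.

| vector | image under $\alpha_z$ | image under $\beta_z$ |
|---|---|---|
| $f\otimes q\in R_1$ | $Jf\otimes\kappa q\in R_1$ | $f\otimes y\otimes q\in R_2$ |
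| $f\otimes e\otimes q\in R_2$ | $(u\cdot f)\,e\otimes q\in R_3$ | $(y\cdot e)\,f\otimes q\in R_1$ |
| $e\otimes q\in R_3$ | $u\otimes e\otimes q\in R_2$ | $(y\times e)\otimes\Omega q\in R_3$ |

Both maps are linear in $z$. Both are symmetric: each nonzero diagonal block is a tensor product of two skew-symmetric matrices, and the off-diagonal blocks are mutual transposes. Hence
$$M_z(\xi,\eta)=(0,\alpha_z\xi),\qquad N_z(\xi,\eta)=(\beta_z\eta,0)$$
are shear families on $W=R\oplus R$.

**Lemma 7.** *These families satisfy (R1) and (R2).*

*Proof.* Let $\beta$ have parameter $y$. Let $\alpha,\alpha',\alpha''$ have parameters $(u,\kappa)$, $(u',\kappa')$, $(u'',\kappa'')$. Put $\Gamma=\beta\alpha'\beta$. We need $\alpha\Gamma\alpha=0$ and $\beta\alpha''\Gamma=0$.

By the table, $\Gamma$ vanishes on $R_1$, because $y\times y=0$. It vanishes on $R_3$, because $y\cdot(y\times e)=0$. On $R_2$,
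$$\Gamma(f\otimes e\otimes q)=(y\cdot e)\,Jf\otimes y\otimes\kappa'q.$$
So $\alpha\Gamma\alpha$ vanishes on $R_1\oplus R_2$. On $R_3$,
$$\alpha\Gamma\alpha(e\otimes q)=(y\cdot e)(u\cdot Ju)\,y\otimes\kappa'q=0.$$
This proves (R1).

The image of $\Gamma$ lies in $\beta(R_1)$, and $\beta\alpha''\beta$ vanishes on $R_1$. This proves (R2). ∎

**Lemma 8.** *The only subspaces of $W$ invariant under all $M_z$ and $N_z$ are $0$ and $W$.*

*Proof.* Use primes for the second copy of $R$ in $W$. The operators move the six summands of $W$ around the cycle
$$R_1'\xrightarrow{N}R_2\xrightarrow{M}R_3'\xrightarrow{N}R_3\xrightarrow{M}R_2'\xrightarrow{N}R_1\xrightarrow{M}R_1'.$$
The table shows that the maps along each arrow, as $z$ varies, have zero common kernel. It also shows that their images span the next summand.

Let $S\ne0$ be an invariant subspace. By the statement about kernels, $S$ contains a vector with a nonzero $R_1$-component. The operator $M_{(0,\Omega,0)}$ maps $R_1$ isomorphically to $R_1'$ and kills the other five summands. Hence $S\cap R_1'\neq0$.

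Go once around the cycle from $R_1'$, with successive parameters $y,u,y',u',y'',\kappa$. The resulting map is
$$f\otimes q\mapsto\big(y''\cdot(y'\times y)\big)\,(u\cdot f)\,Ju'\otimes\kappa\Omega q.$$
The triple product can be made 1, and the maps $f\mapsto(u\cdot f)Ju'$ span $\operatorname{End}E_2$.

The matrices $\kappa\Omega$ include
$$\begin{pmatrix}0&J\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\-J&0\end{pmatrix},\qquad\begin{pmatrix}b&0\\0&b^T\end{pmatrix}\quad(b\text{ any }2\times2\text{ matrix}).$$
The product of the first two is $\operatorname{diag}(I_2,0)$. Multiplying it by the third gives every upper-left block. Further multiplication by the first two gives the other three blocks. So these matrices generate $\operatorname{End}E_4$.

Thus $S\cap R_1'$ is invariant under all of $\operatorname{End}R_1'$, and $R_1'\subseteq S$. By the statement about images, $S=W$. ∎

**Proof of Theorem D.** By Lemmas 6 and 7, the gate
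$$U=\big\langle\mu\big((1+M_z)(1+N_z)\big)\big\rangle$$
lies in $\mathcal C_5(p,55)$. The operator $M_z$ depends only on $(u,\kappa)$, and $N_z$ only on $y$. So the maps $(1+M_z)(1+N_z)$ include every $1+M_z$ and every $1+N_z$. By Lemma 8 they preserve no common Lagrangian. By Lemma 5, $U$ is not generalized semi-Clifford.

For $n>55$, add control coordinates on which $M$ and $N$ do not depend. ∎
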